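\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\def\R{{\mathbb R}}
\def\eps{{\varepsilon}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On exceptional curves and repeated volumes and angles in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in $\R^d$. We determine the smallest dimension in
which a positive fraction of the $k$-simplices spanned by $P$ can have the same
nonzero volume, and we answer the same question for angles.

\medskip
\noindent{\bf (1)}
For every $k\ge 2$ and $k\le d\le 2k+1$, the number of $k$-simplices of unit
volume spanned by $P$ is
$O\bigl(n^{k+1-\frac{k+1}{kd+1}+\eps}\bigr)$, for any $\eps>0$.
In dimension $2k+2$ this number can be $\Theta(n^{k+1})$, by a construction of
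Lenz and Oppenheim. This gives, for all $k$, the power saving below the critical
dimension that Erd\H{o}s and Purdy expected in 1971, and that Purdy established
for triangles.

\medskip
\noindent{\bf (2)}
As a second application of the method, an angle $\alpha\in(0,\pi)$ other than
$\pi/2$ occurs $O(n^{30/11+\eps})$ times among $n$ points in $\R^5$. Five was the
last dimension in which it was not known whether such an angle can occur
$\Theta(n^3)$ times.

\medskip
The proofs restrict each vertex to a curve, analyze the exceptional systems of
curves on which the volume or the angle is constant, and then apply an incidence
bound for semi-algebraic hypergraphs.
\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{The setup: Simplices of equal volume in $\R^d$.}
For $k\le d$, let $g_d^{(k)}(n)$ denote the largest number of $k$-dimensional
simplices of unit volume that can be spanned by $n$ points in $\R^d$. Any other
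positive volume gives the same function. The case $k=1$ is the unit distance
problem. The general case was introduced by Erd\H{o}s and Purdy~\cite{EP}.

In high dimensions the trivial bound $O(n^{k+1})$ is attained. Take $k+1$ unit
circles, centered at the origin and lying in mutually orthogonal planes of
$\R^{2k+2}$, and divide the points evenly among them. All the simplices with one
vertex on each circle are congruent, so
\begin{equation} \label{eq:lenz}
g_{2k+2}^{(k)}(n) \ge (1-o(1))\left(\frac{n}{k+1}\right)^{k+1} .
\end{equation}
This extension of Lenz's construction was pointed out by Oppenheim
(see~\cite{EP}). Erd\H{o}s and Purdy conjectured that it is asymptotically best
possible in $\R^{2k+2}$, and they expected a bound of the form $O(n^{k+1-c})$,
with $c>0$, in lower dimensions. The second of these two questions is the subject
of this paper.

\paragraph{Background: Repeated volumes.}
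Most of the earlier work concerns low dimensions. Raz and Sharir~\cite{RS} proved
that $g_2^{(2)}(n)=O(n^{20/9})$, and Dumitrescu, Sharir and T\'oth~\cite{DST}
proved that $g_3^{(2)}(n)=O(n^{17/7+\eps})$. The work closest to ours is Purdy's,
which locates the critical dimension for triangles.

\begin{theorem}[Purdy~\cite{Pu74}] \label{th:purdy}
There is a constant $c>0$ such that $g_5^{(2)}(n)=O(n^{3-c})$.
\end{theorem}

For $k\ge 3$ we know of no published bound on $g_{2k+1}^{(k)}(n)$ that is
$o(n^{k+1})$.

Much more is known about congruent and regular simplices; see Frankl and
Kupavskii~\cite{FK}, Clemen, Dumitrescu and Liu~\cite{CDL}, and Clemen and
Liu~\cite{CL}. For congruent simplices the critical dimension is easy to find.
Every edge length is prescribed, and two curves at constant distance from each
other span orthogonal directions. A prescribed volume is only one condition on
all the vertices together, and it does not fix the edge lengths. For example,
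consider the points
\begin{equation} \label{eq:example}
(\cos s,\sin s,0,0,1,0),\qquad (0,0,\cos t,\sin t,-1,0),\qquad (0,0,0,0,y,z)
\end{equation}
of $\R^6$. The first two are at distance $\sqrt6$, and the squared distance from
the third to the line through them is $y^2/3+z^2+1/2$. The area of the triangle
is therefore constant when the third point moves on an ellipse, although two of
its sides vary. For large $k$ one has to exclude the possibility that
cancellations of this kind save a dimension.

\paragraph{Background: Repeated angles.}
Pach and Sharir~\cite{PS} showed that a fixed angle $\alpha\in(0,\pi)$ occurs
$O(n^2\log n)$ times among $n$ points in the plane. Purdy~\cite{Pu88} showed that
in $\R^4$ a right angle can occur $\Theta(n^3)$ times, and that no other angle
can. The best bounds in three and four dimensions are the following.

\begin{theorem}[Apfelbaum and Sharir~\cite{AS}] \label{th:as}
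A fixed angle $\alpha\in(0,\pi)$ occurs $O(n^{7/3})$ times among $n$ points in
$\R^3$. If $\alpha\ne\pi/2$, it occurs $O(n^{5/2+\eps})$ times among $n$ points
in $\R^4$, for any $\eps>0$.
\end{theorem}

In $\R^6$ every angle can occur $\Theta(n^3)$ times. The case of $\R^5$ was left
open; see~\cite{AS} and Brass, Moser and Pach~\cite[Section 6.2]{BMP}.

\paragraph{Incidences with restricted families.}
Our approach resembles that of Sharir and Solomon~\cite{SS}, who count the
rich points of a set of lines whose Pl\"ucker images lie on a subvariety $T$ of
the Klein quadric. Each line $\ell$ defines the hypersurface $S_\ell$ of the
lines coplanar with it, and $\ell$ is \emph{exceptional} if $T\subset S_\ell$.
They first use the geometry of $T$ to control the exceptional lines and the
components shared by the curves $S_\ell\cap T$. A general incidence bound then
takes care of the rest.

In our problem the role of $\ell$ is played by a facet. The Pl\"ucker vector
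$\omega=(x_1,1)\wedge\cdots\wedge(x_k,1)$ records the flat spanned by the facet
and its volume. It therefore determines the cylinder $S_\omega$ of the points
$x_0$ that complete the facet to a simplex of unit volume. If $x_1,\ldots,x_k$
are restricted to curves, then $\omega$ is restricted to a $k$-parameter family.
The exceptional situation is that a further curve $T$ satisfies
$T\subset S_\omega$ for every $\omega$ in this family. The general incidence
bound that we use is Do's extension to hypergraphs of a theorem of Fox, Pach,
Sheffer, Suk and Zahl~\cite{FPSSZ}. We need only the following special case.

\begin{theorem}[Do~\cite{Do}] \label{th:do}
Let $r,d\ge2$ and $u\ge1$ be integers, let $f$ be a real polynomial on
$(\R^d)^r$, and let $P_1,\ldots,P_r\subset\R^d$ be sets of $n$ points. Suppose
that $f$ does not vanish identically on any product $A_1\times\cdots\times A_r$
with $A_i\subseteq P_i$ and $|A_i|=u$. Then, for any $\eps>0$, the number of
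zeros of $f$ in $P_1\times\cdots\times P_r$ is
\[
O\left(n^{r-\frac{r}{(r-1)d+1}+\eps}\right),
\]
where the implied constant depends on $r$, $d$, $u$, $\eps$ and $\deg f$.
\end{theorem}

\paragraph{Our results.}
We prove that, for $k\ge2$ and $k\le d\le 2k+1$,
\[
g_d^{(k)}(n)=O\left(n^{k+1-\frac{k+1}{kd+1}+\eps}\right)
\]
(Theorem~\ref{th:vol}). Together with (\ref{eq:lenz}), this shows that
$g_d^{(k)}(n)=\Theta(n^{k+1})$ if and only if $d\ge 2k+2$. For triangles it gives
the exponents $8/3+\eps$ in $\R^4$ and $30/11+\eps$ in $\R^5$.

The main step is to show that a simplex of constant volume, whose vertices move
independently along curves, always has one vertex that keeps its distances to
all the others. We find this vertex as a minimal element of a partial order,
which is defined by the components of the velocities along the simplex. Removing
the vertex accounts for two dimensions, and the argument can then be repeated.

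As a second application, we show that an angle other than $\pi/2$ occurs
$O(n^{30/11+\eps})$ times among $n$ points in $\R^5$ (Theorem~\ref{th:angle}).
The critical dimension is thus four for the right angle and six for every other
angle.

The general plan of excluding large complete multipartite subgraphs and then
applying an extremal theorem goes back to Erd\H{o}s~\cite{Er}, and it also
underlies Purdy's work. What is new here is the analysis of the exceptional
curves. We do not claim that the exponents are sharp, and we do not address the
leading constant in (\ref{eq:lenz}).

\section{Counting in the absence of exceptional curves} \label{sec:count}

An \emph{arc} is a nonconstant real-analytic map $x$ from an open interval to
$\R^d$. We write $\dot x$ for its derivative, and $D(x)$ for the linear span of
the differences $x(t)-x(t')$. The restriction of an arc to an open subinterval is
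again an arc. We often use the fact that, on an open box, a product of analytic
functions vanishes identically only if one of the factors does.

Let $f$ be a real polynomial on $(\R^d)^r$. Arcs $x_1,\ldots,x_r$ form an
\emph{exceptional system} for $f$ if
\[
f(x_1(t_1),\ldots,x_r(t_r))=0
\]
for all values of the independent parameters $t_1,\ldots,t_r$.

\begin{theorem} \label{th:count}
Let $r,d\ge2$, and suppose that $f$ has no exceptional system. Then, for any set
$P$ of $n$ points in $\R^d$ and any $\eps>0$, the number of zeros of $f$ in $P^r$
is $O\bigl(n^{r-\frac{r}{(r-1)d+1}+\eps}\bigr)$.
\end{theorem}

\noindent{\bf Proof.}
Put $\delta=\max\{\deg f,1\}$ and $u=\delta(2\delta-1)^{d-1}+1$. By
Theorem~\ref{th:do}, it is enough to show that $f$ cannot vanish on a product
$A_1\times\cdots\times A_r$ of sets with at least $u$ points each. Suppose that
it does, and let
\[
V=\{p\in\R^d \mid f(p,p_2,\ldots,p_r)=0 \text{ for all }
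(p_2,\ldots,p_r)\in A_2\times\cdots\times A_r\}.
\]
This set contains $A_1$, and it is defined by polynomials of degree at most
$\delta$. By Milnor's bound~\cite{Mi} it has fewer than $u$ connected components,
so it is infinite. A real algebraic set is a finite union of connected analytic
manifolds~\cite[Section 2.9]{BCR}, so $V$ contains the image of an arc. Replace
$A_1$ by this image; $f$ still vanishes on the product. The argument did not
require the other sets to be finite, so we can repeat it for $A_2,\ldots,A_r$ in
turn. The result is an exceptional system, contrary to assumption.
$\Box$

\medskip

Both applications use the following two elementary facts. The \emph{axis} $F(x)$
of an arc $x$ is the set of points $p$ for which $|p-x(t)|$ does not depend
on~$t$.

\begin{lemma} \label{le:axis}
If $F(x)$ is nonempty, then $\dim D(x)\ge2$, and $F(x)$ is a flat with direction
space $D(x)^\perp$ that contains no point of the arc.
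\end{lemma}

\noindent{\bf Proof.}
The arc lies on a sphere, so it does not lie on a line. The equation
$|p-x(t)|^2=|p-x(t')|^2$ is linear in $p$, with normal vector $x(t)-x(t')$, which
gives the direction space. If a point of the arc were in $F(x)$, its distance to
every point of the arc would be zero, and the arc would be constant.
$\Box$

\medskip

We say that a function $\varphi(s,t)$ has \emph{finite rank} if it is a finite
sum of products of a function of $s$ and a function of $t$.

\begin{lemma} \label{le:sqrt}
Let $\xi(s)$ and $\eta(t)$ be analytic functions on open intervals. If
$\varphi(s,t)$ is a continuous function of finite rank and
$\varphi(s,t)^2=\eta(t)-\xi(s)$, then $\xi$ or $\eta$ is constant.
\end{lemma}

\noindent{\bf Proof.}
Suppose that neither is constant. Then $\varphi$ is not identically zero, so,
after shrinking the intervals and possibly changing its sign, we may assume that
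$\varphi>0$. The functions $\xi$ and $\eta$ remain nonconstant. Let $\varphi$ be
a sum of $m$ products, and choose $s_0,\ldots,s_m$ so that the values
$\xi_j=\xi(s_j)$ satisfy $\xi_0>\cdots>\xi_m$. The $m+1$ functions
$\varphi(s_j,\cdot)$ are linearly dependent. Hence there are coefficients $c_j$,
not all zero, such that
\[
\sum_{j=0}^m c_j\sqrt{z-\xi_j}=0
\]
for all $z$ in the image of $\eta$, which is an interval of positive length. Let
$i$ be the first index with $c_i\ne0$. After the zero terms are dropped, the
identity extends by analyticity to all $z>\xi_i$. Differentiate it, and let $z$
decrease to $\xi_i$. The $i$-th term is unbounded and all the others are bounded,
a contradiction.
$\Box$

\section{Simplices of equal volume below the critical dimension} \label{sec:vol}

\begin{theorem} \label{th:vol}
Let $k\ge2$ and $k\le d\le 2k+1$. For any $\eps>0$, the number of $k$-simplices
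of unit volume spanned by $n$ points in $\R^d$ is
\[
O\left(n^{k+1-\frac{k+1}{kd+1}+\eps}\right),
\]
where the implied constant depends on $k$ and $\eps$.
\end{theorem}

\noindent{\bf Proof.}
By Theorem~\ref{th:count}, we have to show that $k+1$ vertices cannot move
independently along arcs in $\R^d$ while spanning a constant positive volume. The
plan is as follows. Each velocity has a component along the simplex and a
component normal to it. By freezing all but two vertices, we show that the normal
components are pairwise orthogonal. This implies that the remaining components
define a partial order on the vertices. A minimal vertex moves normally to the
simplex, so all the other arcs lie in the axis of its arc. We then freeze this
vertex and use induction.

The induction requires a slightly more general setting. A \emph{moving simplex}
is a family $(x_i)_{i\in I}$, with $|I|\ge2$, in which each $x_i$ is an arc with
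its own parameter $t_i$, except that \emph{at most one} of them may be a fixed
point. We require the $(|I|-1)$-dimensional volume spanned by the $x_i$ to be a
positive constant. The indices of the arcs are called \emph{moving}, and for a
moving index $c$ we write $\partial_c$ for the derivative with respect to $t_c$.

At any value of the parameters, let $L$ be the span of the edge vectors
$x_j-x_l$. For $b\in I$, let $u_b\in L$ be the gradient of the $b$-th barycentric
coordinate, which is characterized by
\begin{equation} \label{eq:dual}
\ip{u_b}{x_j-x_l}=\delta_{bj}-\delta_{bl}\qquad\text{for all } j,l\in I .
\end{equation}
The vectors $u_b$ span $L$ and sum to zero, and every $v\in L$ satisfies
\begin{equation} \label{eq:expand}
v=\sum_{j\in I}\ip{v}{u_j}\,x_j .
\end{equation}
For a moving index $a$ and any $b\in I$, put
\[
m_{ba}=\ip{u_b}{\dot x_a},
\]
and let $\nu_a$ be the component of $\dot x_a$ orthogonal to $L$. All these
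quantities are analytic functions of the parameters, which range over an open
box.

Let $h_a$ be the distance from $x_a$ to the flat spanned by the other vertices.
The vector $u_a$ points along the altitude at $x_a$ and has length $1/h_a$, so
$m_{aa}=\partial_a\log h_a$. The opposite facet does not depend on $t_a$ and the
volume is constant, so $\partial_a h_a=0$. Thus
\begin{equation} \label{eq:trace}
m_{aa}=0 \qquad\text{and}\qquad \sum_{b\in I}m_{ba}=0 .
\end{equation}

\paragraph{The normal components.}
This step uses the constancy of the volume along entire arcs, and not only to
first order.

\begin{lemma} \label{le:normal}
If $|I|\ge3$ and $a,c$ are distinct moving indices, then $\ip{\nu_a}{\nu_c}=0$
for all values of the parameters.
\end{lemma}

\noindent{\bf Proof.}
Freeze all the vertices other than $x_a$ and $x_c$, and let $\Phi$ be the flat
that they span. Project orthogonally along $\Phi$, placing the origin at the
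image of $\Phi$. Write $s=t_a$ and $t=t_c$, and let $y(s)$ and $z(t)$ be the
images of $x_a$ and $x_c$. Then $\nu_a$ and $\nu_c$ are the components of
$\dot y$ and $\dot z$ orthogonal to both $y$ and $z$.

The volume of the simplex is a constant multiple of the area spanned by $y$ and
$z$, so
\[
|y|^2|z|^2-\ip{y}{z}^2=\lambda
\]
for some constant $\lambda>0$. The function $\varphi=\ip{y}{z}/|y|$ has finite
rank, and
\[
\varphi^2=|z|^2-\frac{\lambda}{|y|^2}.
\]
By Lemma~\ref{le:sqrt}, $|y|$ or $|z|$ is constant. The statement is symmetric in
$a$ and $c$, so we may assume that $|y|$ is constant. Then $\ip{y}{z}^2$ does not
depend on $s$, and by continuity neither does $\ip{y}{z}$. Differentiating, we
obtain
\[
\ip{\dot y}{y}=0,\qquad \ip{\dot y}{z}=0,\qquad \ip{\dot y}{\dot z}=0 .
\]
The first two equations say that $\nu_a=\dot y$. Since $\nu_c$ is a linear
combination of $\dot z$, $y$ and $z$, it is orthogonal to $\nu_a$. The frozen
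positions were arbitrary, so the lemma follows.
$\Box$

\paragraph{A partial order on the vertices.}
We next turn to the components along the simplex.

\begin{lemma} \label{le:ode}
If $|I|\ge3$ and $a,c$ are distinct moving indices, then
\[
\partial_c\, m_{ba}=-m_{bc}\,m_{ca}\qquad\text{for every } b\in I.
\]
\end{lemma}

\noindent{\bf Proof.}
We compute $\partial_c u_b$. Differentiating (\ref{eq:dual}) gives
\[
\ip{\partial_c u_b}{x_j-x_l}=-m_{bc}(\delta_{cj}-\delta_{cl})
=\ip{-m_{bc}u_c}{x_j-x_l},
\]
so the component of $\partial_c u_b$ in $L$ is $-m_{bc}u_c$. Differentiating
(\ref{eq:expand}) with $v=u_b$ gives
\[
\partial_c u_b=\sum_{j\in I}\bigl(\partial_c\ip{u_b}{u_j}\bigr)x_j
+\ip{u_b}{u_c}\,\dot x_c .
\]
The coefficients in the sum add up to zero, so the sum lies in $L$. The component
of $\partial_c u_b$ orthogonal to $L$ is therefore $\ip{u_b}{u_c}\nu_c$. Since
$\dot x_a$ does not depend on $t_c$,
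\[
\partial_c\, m_{ba}=\ip{\partial_c u_b}{\dot x_a}
=-m_{bc}\,m_{ca}+\ip{u_b}{u_c}\ip{\nu_c}{\nu_a},
\]
and the last term vanishes by Lemma~\ref{le:normal}.
$\Box$

\begin{lemma} \label{le:pivot}
Every moving simplex has a moving index $a$ such that all the other vertices, in
all their positions, lie in the axis $F(x_a)$.
\end{lemma}

\noindent{\bf Proof.}
If $|I|=2$, the volume is the distance between the two vertices, and any moving
index will do. Assume that $|I|\ge3$. For moving indices $a$ and $b$, write
$b\prec a$ if $m_{ba}$ is not identically zero. By (\ref{eq:trace}), this
relation is irreflexive.

It is also transitive. Suppose that $b\prec c$ and $c\prec a$, so that $c\ne a$.
The product $m_{bc}m_{ca}$ is not identically zero. By Lemma~\ref{le:ode},
neither is $\partial_c m_{ba}$, and hence $b\prec a$.

Thus $\prec$ is a strict partial order on a finite nonempty set, and it has a
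minimal element $a$. We have $m_{ba}\equiv0$ for every moving index $b$. There is
at most one other index, so the second equation in (\ref{eq:trace}) shows that
$m_{ba}\equiv0$ for every $b\in I$. As the vectors $u_b$ span $L$, the velocity
$\dot x_a$ is always orthogonal to $L$. In particular,
\[
\partial_a|x_a-x_b|^2=2\ip{\dot x_a}{x_a-x_b}=0
\]
for every $b\ne a$, as required.
$\Box$

\paragraph{Counting dimensions.}
We can now remove the arcs one at a time.

\begin{lemma} \label{le:dim}
In a moving simplex, the spaces $D(x_i)$, over the moving indices $i$, form a
direct sum, and each of them has dimension at least $2$.
\end{lemma}

\noindent{\bf Proof.}
We use induction on the number $m$ of moving indices, in all ambient dimensions
simultaneously. Let $a$ be the index provided by Lemma~\ref{le:pivot}, and put
$F=F(x_a)$. By Lemma~\ref{le:axis}, $\dim D(x_a)\ge2$, and $D(x_a)$ is orthogonal
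to $D(x_b)$ for every other moving index $b$. This settles the case $m=1$. For
$m\ge2$, it remains to prove the assertion for the other $m-1$ arcs.

Freeze $x_a$ at one of its positions $p$. If the simplex had no fixed vertex, we
obtain a moving simplex with $m-1$ arcs and the fixed vertex $p$, and the
induction hypothesis applies.

Otherwise, let $o\in F$ be the fixed vertex, and let $\pi$ be the orthogonal
projection along $p-o$. By Lemma~\ref{le:axis} we have $p\notin F$, so $p-o$ is
not parallel to $F$, and $\pi$ is injective on $F$. The other $m-1$ arcs lie in
$F$, so their projections are arcs. The points $p$ and $o$ project to a single
point. The volume of the projected simplex, which has one vertex fewer, is a
constant multiple of the original volume, because $|p-o|$ is fixed. We have thus
obtained a moving simplex with $m-1$ arcs and one fixed vertex. By induction, the
spaces $\pi(D(x_b))$, for moving $b\ne a$, form a direct sum and have dimension
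at least $2$. Since $\pi$ is injective on the direction space of $F$, which
contains all these $D(x_b)$, the same holds for the spaces $D(x_b)$ themselves.
$\Box$

\medskip

To finish, consider the polynomial
\[
f(x_0,\ldots,x_k)=\det\bigl(\ip{x_i-x_0}{x_j-x_0}\bigr)_{i,j=1}^k-(k!)^2 ,
\]
whose zeros are the ordered $k$-simplices of unit volume. An exceptional system
for $f$ is a moving simplex with $k+1$ arcs, so by Lemma~\ref{le:dim} it can
exist only if $d\ge 2k+2$. For $d\le 2k+1$, Theorem~\ref{th:count} with $r=k+1$
gives the asserted bound.
$\Box$

\medskip
\noindent{\bf Remark.}
The restriction to one fixed vertex is essential. With two fixed vertices, a
third vertex can slide along a line parallel to the segment between them, and
Lemma~\ref{le:dim} fails. This is why the induction merges $p$ and $o$ by a
projection. Note also that Lemma~\ref{le:pivot} cannot hold for every moving
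index, as the ellipse in (\ref{eq:example}) shows.

\section{Application: Repeated angles in five dimensions} \label{sec:angle}

\begin{theorem} \label{th:angle}
Let $\alpha\in(0,\pi)$ with $\alpha\ne\pi/2$. For any $\eps>0$, a set of $n$
points in $\R^5$ contains $O(n^{30/11+\eps})$ triples $(a,b,c)$ with
$\angle abc=\alpha$.
\end{theorem}

\noindent{\bf Proof.}
Put $\kappa=\cos\alpha$, so that $0<|\kappa|<1$. Every such triple is a zero of
\[
f(a,b,c)=\ip{a-b}{c-b}^2-\kappa^2|a-b|^2|c-b|^2 .
\]
We show that an exceptional system for $f$ in $\R^d$ forces $d\ge6$.
Theorem~\ref{th:count}, with $r=3$ and $d=5$, then gives the exponent
$3-3/11+\eps$.

Let $a(s)$, $b(u)$, $c(t)$ be an exceptional system. After shrinking the
intervals, we may assume that the functions
\[
A(s,u)=|a-b| \qquad\text{and}\qquad C(t,u)=|c-b|
\]
are positive, and therefore analytic. The continuous function
$\ip{a-b}{c-b}/(AC)$ has constant square, so it is constant. Changing the sign of
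$\kappa$ if necessary, we have
\begin{equation} \label{eq:angle}
\ip{a-b}{c-b}=\kappa AC .
\end{equation}
Subscripts denote partial derivatives in what follows. Differentiating $A^2$ and
(\ref{eq:angle}) with respect to $s$ gives
\begin{equation} \label{eq:first}
\ip{\dot a}{a-b}=AA_s \qquad\text{and}\qquad \ip{\dot a}{c-b}=\kappa A_sC .
\end{equation}
The same equations hold with $(a,A,s)$ and $(c,C,t)$ interchanged.

\begin{lemma} \label{le:two}
Either $A_u\equiv C_u\equiv0$, or $A_s\equiv C_t\equiv0$.
\end{lemma}

\noindent{\bf Proof.}
Suppose first that neither $A_s$ nor $C_t$ is identically zero, and work in a
smaller box where both are nonzero. From (\ref{eq:first}) and its counterpart we
get
\[
\kappa A_sC_t=\ip{\dot a}{\dot c},\qquad
A_s(A-\kappa C)=\ip{\dot a}{a-c},\qquad
C_t(C-\kappa A)=\ip{\dot c}{c-a}.
\]
None of the right-hand sides depends on $u$. The first equation therefore gives
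$A_{su}/A_s=-C_{tu}/C_t$. The common value depends neither on $t$ nor on $s$, so
we denote it by $\psi(u)$. Differentiating the other two equations with respect
to $u$, and dividing by $A_s$ and by $C_t$ respectively, we obtain
\[
\psi(A-\kappa C)+A_u-\kappa C_u=0,\qquad
-\psi(C-\kappa A)+C_u-\kappa A_u=0 .
\]
The derivative of the first of these with respect to $s$ is $2\psi A_s=0$, so
$\psi=0$. Hence $A_u=\kappa C_u$ and $C_u=\kappa A_u$. Since $\kappa^2\ne1$, both
$A_u$ and $C_u$ vanish on the smaller box, and so they vanish identically.

By symmetry, it remains to consider the case where $A_s\equiv0$ and
$C_t\not\equiv0$. Then $A$ is a function of $u$ alone. Freeze $s$, and put
$B(t)=|a-c|$. By the law of cosines,
\[
(C-\kappa A)^2=B^2-(1-\kappa^2)A^2 .
\]
By (\ref{eq:angle}), $C-\kappa A=\ip{a-b}{c-b}/(\kappa A)-\kappa A$, which has
finite rank as a function of $(u,t)$. Lemma~\ref{le:sqrt} shows that $A$ or $B$
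is constant. If $B$ were constant, then $C-\kappa A$ would not depend on $t$,
contradicting $C_t\not\equiv0$. So $A$ is constant. Then $C-\kappa A$ does not
depend on $u$, and $A_u\equiv C_u\equiv0$.
$\Box$

\paragraph{The case $A_u\equiv C_u\equiv0$.}
Here the arcs $a$ and $c$ lie in the axis $F=F(b)$, which has dimension at most
$d-2$ by Lemma~\ref{le:axis}. Freeze $b$, and let $E$ be the linear span of
$F-b$, so that $\dim E\le d-1$. Consider the unit vectors
\[
\hat a=(a-b)/A \qquad\text{and}\qquad \hat c=(c-b)/C
\]
in $E$. Since $b\notin F$, distinct points of $F$ are seen from $b$ in distinct
directions, so $\hat a$ and $\hat c$ are arcs. They lie on a sphere, so
$D(\hat a)$ and $D(\hat c)$ have dimension at least $2$.

The identity $\ip{\hat a}{\hat c}=\kappa$ shows that $\hat a$ is orthogonal to
$D(\hat c)$ and that $\hat c$ is orthogonal to $D(\hat a)$. In particular, the
two spaces are orthogonal. If they spanned $E$, we would have
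$\hat a\in D(\hat a)$ and $\hat c\in D(\hat c)$, and then $\kappa=0$. Hence
$\dim E\ge5$ and $d\ge6$.

\paragraph{The case $A_s\equiv C_t\equiv0$.}
By (\ref{eq:first}), $\dot a$ is orthogonal to both $a-b$ and $a-c$, so the arcs
$b$ and $c$ lie in $F(a)$. In the same way, $a$ and $b$ lie in $F(c)$. By
Lemma~\ref{le:axis}, the spaces $D(a)$, $D(b)$, $D(c)$ are pairwise orthogonal,
and $D(a)$ and $D(c)$ have dimension at least $2$.

Suppose that $b$ moves on a line $\{p+he\mid h\in\R\}$, where $|e|=1$, and freeze
$a$ and $c$. Then $f(a,p+he,c)$ is a polynomial in $h$ with leading term
$(1-\kappa^2)h^4$, so it cannot vanish on an interval. Thus $\dim D(b)\ge2$, and
again $d\ge6$. This proves the theorem.
$\Box$

\medskip
\noindent{\bf Remark.}
For completeness, we show that dimension six suffices for every
$\alpha\in(0,\pi)$. Let $\kappa=\cos\alpha$, $\sigma=\sqrt{1-|\kappa|}$ and
$\tau=\sqrt{|\kappa|}$. For unit vectors $x,y\in\R^{d-2}$, put
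\[
\hat a=(\sigma x,\tau) \qquad\text{and}\qquad \hat c=(\sigma y,\pm\tau),
\]
where the sign is that of $\kappa$. These are unit vectors of $E=\R^{d-1}$, and
they form the angle $\alpha$ whenever $x\perp y$. Given finitely many vectors $x$
and $y$, choose a generic unit vector $w\in\R^{d-2}\times\{0\}$. Replacing some
of the $x$ and $y$ by their negatives, we may assume that $\ip{\hat a}{w}>0$ and
$\ip{\hat c}{w}>0$ for all of them.

Identify $\R^d$ with $\R^2\times w^\perp$, where $w^\perp$ is taken in $E$, and
let
\[
a=\bigl(0,\ \hat a/\ip{\hat a}{w}-w\bigr),\qquad
c=\bigl(0,\ \hat c/\ip{\hat c}{w}-w\bigr).
\]
Let $b$ be any point of the unit circle in $\R^2\times\{0\}$. The linear map from
$E$ to $\R^d$ that fixes $w^\perp$ and sends $w$ to $-b$ preserves inner
products. It sends $\hat a$ and $\hat c$ to positive multiples of $a-b$ and
$c-b$. So every orthogonal pair $(x,y)$ gives $\angle abc=\alpha$ for every such
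$b$. For $d=6$, taking the vectors $x$ and the vectors $y$ from two orthogonal
great circles yields $\Theta(n^3)$ occurrences of $\alpha$.

\medskip
\noindent{\bf Remark.}
There are sets of $n$ unit vectors in $\R^3$ with $\Omega(n^{4/3})$ orthogonal
pairs~\cite{EHP}. With $d=5$, the construction above therefore gives
$\Omega(n^{7/3})$ occurrences of $\alpha$. Replacing two of the circles in
(\ref{eq:lenz}) by such a set gives $g_{2k+1}^{(k)}(n)=\Omega(n^{k+1/3})$.
Theorems~\ref{th:vol} and~\ref{th:angle} determine the critical dimensions, but
the exact exponents just below them remain open. For $k=1$, the corresponding
question is the unit distance problem in $\R^3$.

\end{document}
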